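\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{exttheo}{Theorem}
\renewcommand{\theexttheo}{\Alph{exttheo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\im}{Im}

\title[Strichartz estimates with a large potential on waveguides]{Global Strichartz estimates for the Schr\"odinger equation with a large potential on the waveguides $\R^n\times\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

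\begin{document}

\begin{abstract}
Let $V$ be a smooth, compactly supported potential on the product of $\R^n$, $n\geq1$, with a flat torus. We give a spectral condition on the averages of $V$ over subtori under which the truncated resolvent of $-\Delta+V$ is bounded uniformly across all thresholds. The condition is also necessary if $n\neq2$. It yields global smoothing and Strichartz estimates without loss. When the torus is rational and $V\geq0$, we deduce that $-\Delta+\gamma V$ satisfies the Strichartz estimates for all but countably many $\gamma>0$, with no smallness, repulsivity or spectral hypothesis. Exceptional values of $\gamma$ do occur, and on an irrational torus they can fill an interval.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,d\geq1$, let $\Gamma$ be a lattice of $\R^d$, and let $\T^d$ be the flat torus whose characters are the functions $e^{ik\cdot y}$, $k\in\Gamma$, with its normalized Haar measure. We call $\T^d$ \emph{rational} if there is $c>0$ such that $c\,k\cdot k'\in\Z$ for all $k,k'\in\Gamma$. The standard torus corresponds to $\Gamma=\Z^d$.

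This article is about global-in-time estimates for the equation
\begin{equation}\label{LS}
i\partial_tu+\Delta u-Vu=0,\qquad u_{|t=0}=f,
\end{equation}
on the waveguide $M=\R^n_x\times\T^d_y$, with a real potential $V(x,y)$ of arbitrary size. We write $H=-\Delta+V$, so that $u(t)=e^{-itH}f$. A pair $(p,q)\in[2,\infty]^2$ is \emph{admissible} if
\[
\frac2p+\frac nq=\frac n2,\qquad (n,p,q)\neq(2,2,\infty).
\]
Two families of global estimates are known for the free equation.

\begin{exttheo}\label{T:free}
Let $V=0$ and let $(p,q)$ be admissible.
\begin{itemize}
\item The solutions of \eqref{LS} satisfy
\begin{equation}\label{St1}
\|u\|_{L^p_tL^q_xL^2_y(\R\times M)}\lesssim\|f\|_{L^2(M)}.
\end{equation}
\item If $\Gamma=\Z^d$, $p>2$, $q>2+\frac4{n+d}$ and $s=\frac{n+d}2-\frac{n+d+2}q$, then
\begin{equation}\label{St2}
\Big(\sum_{j\in\Z}\|u\|^p_{L^q([j,j+1]\times M)}\Big)^{1/p}\lesssim\|f\|_{H^s(M)},\qquad q<\infty.
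\end{equation}
\end{itemize}
\end{exttheo}

Estimate \eqref{St1}, used by Tzvetkov and Visciglia \cite{TV}, follows from the Euclidean estimates \cite{KT} by Fourier expansion in $y$ and Minkowski's inequality. Estimate \eqref{St2} is due to Barron \cite{Ba}.

On $\R^n$, the Strichartz estimates survive the addition of any smooth, compactly supported, nonnegative potential, see \cite{RS,GS,Sc}. There, high energies are perturbative, there is no embedded eigenvalue, and zero is the only threshold. None of this remains true on $M$. Every number $|k|^2$, $k\in\Gamma$, is a threshold. At arbitrarily high energy there are thus waves that move slowly in $x$, and for them $V$ is not a small perturbation. Moreover, a nonnegative potential can have embedded eigenvalues.

To our knowledge, global Strichartz estimates on waveguides were available only for potentials that are small, independent of $y$, or repulsive. The repulsive case is treated by D'Ancona and Racke \cite{DR}, who use multipliers on Dirichlet waveguides with $n\geq3$. Martin \cite{Ma} proves limiting absorption principles by commutator methods. Christiansen and Datchev \cite{CD1,CD2} obtain high-energy resolvent bounds under geometric conditions of a repulsive nature. For general potentials, the closest work is that of Christiansen \cite{Ch}. She shows that on $\R^n\times\mathbb S^1$, with $n$ odd, the high-energy resonances near the real axis are approximated by those of the mean of $V$ in $y$.

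We will remove the smallness and repulsivity conditions, for all $n$ and $d$. When $d\geq2$, the mean of $V$ no longer governs high energies by itself, and all the partial averages of $V$ have to be considered. We now describe them.

\begin{assumption}\label{As:V}
$V\in C_0^\infty(M)$ is real-valued.
\end{assumption}

Write $V=\sum_{k\in\Gamma}V_k(x)e^{ik\cdot y}$. Let $E$ be a subspace of $\R^d$ spanned by elements of $\Gamma$, and $P_E$ the orthogonal projection on $E$. Set
\[
\Gamma_E=\Gamma\cap E,\qquad \Theta_E=\overline{P_E\Gamma},\qquad V_E=\sum_{k\in\Gamma_E}V_k(x)e^{ik\cdot y}.
\]
Thus $V_E$ is the average of $V$ over the subtorus orthogonal to $E$. Let $L^2_E$ be the space of the functions $u=\sum_{k\in\Gamma_E}u_k(x)e^{ik\cdot y}$ in $L^2(M)$. For $\theta\in\Theta_E$, the \emph{reduced operator}
\[
H_{E,\theta}=-\Delta_x+|D_y+\theta|^2+V_E,\qquad D_y=-i\nabla_y,
\]
is self-adjoint on $L^2_E$ with domain $H^2(M)\cap L^2_E$. For $E=\R^d$, $\theta=0$, it is $H$. For $E=\{0\}$, it is the operator on $\R^n$ with the mean potential.

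\begin{definition}\label{D:state}
Let $\lambda\in\R$ and $\mu_k=\lambda-|k+\theta|^2$. A \emph{non-radiating state} of $H_{E,\theta}$ with energy $\lambda$ is a nonzero solution $u=\sum_{k\in\Gamma_E}u_k(x)e^{ik\cdot y}\in H^2_{\rm loc}(M)$ of $(H_{E,\theta}-\lambda)u=0$ such that
\begin{itemize}
\item $u_k$ has compact support if $\mu_k>0$;
\item $u_k=O(|x|^{-(n-2)_+})$ at infinity if $\mu_k=0$;
\item $u_k\in L^2(\R^n)$ if $\mu_k<0$.
\end{itemize}
\end{definition}

In the usual terminology, such a state is an eigenfunction or a threshold resonance.

\begin{assumption}\label{As:S}
No reduced operator $H_{E,\theta}$ has a non-radiating state.
\end{assumption}

Our first result holds on any flat torus and for potentials of any sign.

\begin{theorem}\label{T:St}
Under Assumptions \ref{As:V} and \ref{As:S}, the solutions of \eqref{LS} satisfy \eqref{St1} for all admissible pairs. If $\Gamma=\Z^d$, they also satisfy \eqref{St2} in the range of Theorem \ref{T:free}.
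\end{theorem}

Our main result contains no spectral hypothesis.

\begin{theorem}\label{T:main}
Let $\T^d$ be rational and let $V\in C_0^\infty(M)$ be nonnegative and not identically zero. There is a countable closed subset $\mathcal E$ of $(0,\infty)$ such that $\gamma V$ satisfies Assumption \ref{As:S}, or at least its consequence \eqref{res} below, for every $\gamma\in(0,\infty)\setminus\mathcal E$. For these $\gamma$, the estimates of Theorems \ref{T:St} and \ref{T:L2} hold for $-\Delta+\gamma V$.
\end{theorem}

\begin{remark}
By odd or even reflection, \eqref{St1} then holds for all but countably many $\gamma$ on $\R^n\times\prod_i(0,L_i)$, with Dirichlet or Neumann conditions, if $L_i^2/L_j^2\in\mathbb Q$ and $V\geq0$ is smooth and compactly supported in the interior. This includes strips, slabs and square pipes.
\end{remark}

Theorem \ref{T:St} is derived from the following $L^2$ estimates, which Assumption \ref{As:S} characterizes when $n\neq2$.

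\begin{theorem}\label{T:L2}
Under Assumptions \ref{As:V} and \ref{As:S}, for every $\chi\in C_0^\infty(\R^n)$,
\begin{gather}
\label{res}
\sup_{\im z\neq0}\|\chi(H-z)^{-1}\chi\|_{L^2(M)\to L^2(M)}<\infty,\\
\label{smooth}
\|\la D_x\ra^{1/2}\chi e^{-itH}f\|_{L^2(\R\times M)}\lesssim\|f\|_{L^2(M)}.
\end{gather}
Conversely, let $n\neq2$ and let $V$ satisfy Assumption \ref{As:V}. If
\begin{equation}\label{decay}
\|\chi e^{-itH}f\|_{L^2(\R\times M)}\lesssim\|f\|_{L^2(M)}
\end{equation}
for every $\chi\in C_0^\infty(\R^n)$, then Assumption \ref{As:S} holds.
\end{theorem}

\begin{remark}
If $n\geq3$, \eqref{St1} with $p=2$ implies \eqref{decay}. Assumption \ref{As:S} is therefore \emph{equivalent} to the endpoint Strichartz estimate. For $n=2$, the converse in Theorem \ref{T:L2} fails already for $V=0$.
\end{remark}

We prove \eqref{res} by contradiction, in the spirit of Agmon \cite{Ag}. An almost solution need not be compact in the frequency variable $k$. We recenter it at a well-chosen point of $\Gamma$, and obtain in the limit a state of a reduced operator. This is a form of the method of limit operators, for which see \cite{LS}. Averaged potentials and shifted Laplacians on sublattices appear in the work of Anantharaman and Maci\`a \cite{AM} on semiclassical measures on tori. The passage from \eqref{res} to Strichartz estimates follows Rodnianski and Schlag \cite{RS}, with an additional reflection when $n=1$.

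For Theorem \ref{T:main}, we confine the propagating modes to a ball, which turns embedded eigenvalues into discrete ones. This is the idea of the pseudo-Laplacians of Colin de Verdi\`ere \cite{CdV}; it is combined with analytic perturbation theory there and in \cite{HJ}. Here, the sign of $V$ allows us to follow every eigenvalue branch down to $\gamma=0$, where it is explicit.

Finally, we show that neither the exceptional set nor the rationality can be dropped from Theorem \ref{T:main}.

\begin{theorem}\label{T:ex}
Let $n\in\{1,3\}$.
\begin{enumerate}
\item For $\Gamma=\Z^2$, there is a nonnegative $V\in C_0^\infty(M)$ such that $-\Delta+V$ has an eigenvalue.
\item Let $\Gamma=\Z\times\alpha_1\Z\times\alpha_2\Z$, with $\alpha_1^2+\alpha_2^2=1$ and $\alpha_1^2\notin\mathbb Q$. There is a nonnegative $V\in C_0^\infty(M)$ such that, for all $\gamma$ near $1$, \eqref{St1} fails for $-\Delta+\gamma V$ for every admissible pair with $p<\infty$.
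\end{enumerate}
\end{theorem}

In the second example, $-\Delta+\gamma V$ itself has no non-radiating state for all but countably many $\gamma$, by Proposition \ref{P:count}. The usual spectral hypothesis on $H$ alone is thus insufficient. The mechanism is an embedded eigenvalue that persists when a quasi-momentum is adjusted, a phenomenon known in optics \cite{Hsu}. We do not know whether Theorem \ref{T:main} extends to potentials with polynomial decay.

Section \ref{S:res} contains the proofs of \eqref{res} and of the converse part of Theorem \ref{T:L2}. In Section \ref{S:disp} we deduce \eqref{smooth} and the Strichartz estimates from \eqref{res}. Theorem \ref{T:main} is proved in Section \ref{S:pos}, and Theorem \ref{T:ex} in Section \ref{S:ex}. The appendix gives the version of the Christ--Kiselev lemma that we need.

\section{The resolvent bound across the thresholds}\label{S:res}

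Throughout the article, $B$ is an open ball of $\R^n$ centered at $0$, as large as we wish, such that $V$ is supported in $B\times\T^d$.

We record some properties of a non-radiating state $u$. Only finitely many $\mu_k$ are nonnegative. If $\mu_k>0$, then $u_k$ vanishes near $\R^n\setminus B$, by analyticity. If $\mu_k<0$, then $u_k=-(-\Delta_x-\mu_k)^{-1}(V_Eu)_k$, so the sum of these modes belongs to $H^2(M)$. If $\mu_k=0$, then $u_k$ is harmonic outside $B$, and at infinity
\begin{equation}\label{grad}
\nabla u_k=0\ \ (n=1),\qquad \nabla u_k=O(|x|^{-2})\ \ (n=2),\qquad \nabla u_k=O(|x|^{1-n})\ \ (n\geq3).
\end{equation}
In particular, Green's formula for two such functions has no term at infinity.

\subsection{A reference operator on $\R^n$}
The free resolvent is singular at zero when $n\leq2$. We therefore fix $W\in C_0^\infty(B)$ with $W\geq0$, $W\not\equiv0$, and set
\[
h=-\Delta_x+W,\qquad r(z)=1_B(h-z)^{-1}1_B.
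\]

\begin{lemma}\label{L:h}
The function $r$ extends from $\{\im z>0\}$ to a norm-continuous family of compact operators on $L^2(B)$, defined for $\im z\geq0$, and
\begin{equation}\label{rdecay}
\|r(z)\|\lesssim\la z\ra^{-1/2}.
\end{equation}
For $\mu\in\R$ and $g\in L^2(B)$, the limit $u=(h-\mu-i0)^{-1}g$ exists in $H^2_{\rm loc}(\R^n)$. It is outgoing if $\mu>0$, is $O(|x|^{-(n-2)_+})$ if $\mu=0$, and is in $L^2$ if $\mu<0$.
\end{lemma}

\begin{proof}
The operator $h$ has no eigenvalue. It has no resonance at zero either: a solution of $hu=0$ which is $O(|x|^{-(n-2)_+})$ satisfies $\int|\nabla u|^2+W|u|^2=0$. The continuity and \eqref{rdecay} are then the classical limiting absorption principle; see \cite{Ag} for $z\neq0$, and \cite{Mu,JN} for $z=0$.

The behavior at infinity follows from the identity $u_z=(-\Delta-z)^{-1}(g-Wu_z)$, where $u_z=(h-z)^{-1}g$. Only the case $n\leq2$, $z\to0$ needs a comment. The free kernel is then $c(z)+G_0(x-x')+o(1)$ locally, with $|c(z)|\to\infty$ and $G_0=-\frac12|x|$ or $-\frac1{2\pi}\log|x|$. Hence $\int(g-Wu)=0$ and $u-G_0*(g-Wu)$ is constant, so that $u$ is bounded.
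\end{proof}

\subsection{Proof of the uniform bound}
We now prove \eqref{res}. By taking adjoints, we may assume $\im z>0$. Let $U=V-W$. On $L^2(B\times\T^d)=\ell^2(\Gamma;L^2(B))$, define
\[
(T(z)v)_k=v_k+r(z-|k|^2)(Uv)_k,\qquad (Uv)_k=\sum_{l\in\Gamma}U_{k-l}v_l.
\]
The norms $\|U_k\|_{L^\infty}$ decay faster than any power of $|k|$. If $v=1_B(H-z)^{-1}1_Bf$, then $(T(z)v)_k=r(z-|k|^2)f_k$. By \eqref{rdecay}, it is enough to show that
\begin{equation}\label{lower}
\|v\|\lesssim\|T(z)v\|\quad\text{uniformly for }\im z>0.
\end{equation}
Suppose that \eqref{lower} fails. Then there are $z_j$ and $v^j$ with $\|v^j\|=1$, such that $f^j=T(z_j)v^j$ has norm at most $1/j$.

\smallskip
\noindent\emph{Step 1. Choice of a central frequency.}
Let $C_0=\sum_{k\in\Gamma}\la k\ra^{-2d}$. We have
\[
\sum_{\xi\in\Gamma}\sum_{k\in\Gamma}\la k\ra^{-2d}\big(\|v^j_{\xi+k}\|^2+j^2\|f^j_{\xi+k}\|^2\big)\leq2C_0<3C_0\sum_{\xi\in\Gamma}\|v^j_\xi\|^2.
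\]
Hence there is $\xi=\xi_j$ for which the inner sum on the left is less than $3C_0\|v^j_{\xi_j}\|^2$. Set $w^j_k=v^j_{\xi_j+k}/\|v^j_{\xi_j}\|$. Uniformly in $j$ and $k$,
\begin{gather}
\label{wbound}
\|w^j_0\|=1,\qquad\|w^j_k\|+\|(Uw^j)_k\|\lesssim\la k\ra^d,\\
\label{weq}
\big\|w^j_k+r(z_j-|\xi_j+k|^2)(Uw^j)_k\big\|\lesssim\la k\ra^d/j.
\end{gather}

\smallskip
\noindent\emph{Step 2. The limiting equation.}
By \eqref{rdecay} and the case $k=0$ of \eqref{wbound}, \eqref{weq}, the sequence $z_j-|\xi_j|^2$ is bounded. After a diagonal extraction, it converges to some $\zeta$, and for every $k\in\Gamma$ the sequence $\xi_j\cdot k$ converges in $[-\infty,\infty]$ and $w^j_k$ converges weakly to some $w_k$.

Let $E$ be the span of the $k\in\Gamma$ for which $\lim\xi_j\cdot k$ is finite. Then $P_E\xi_j$ converges to some $\theta\in\Theta_E$, and $|\xi_j\cdot k|\to\infty$ for $k\in\Gamma\setminus E$. Put $\lambda=\zeta+|\theta|^2$. Then
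\[
z_j-|\xi_j+k|^2\longrightarrow
\begin{cases}
\mu_k:=\lambda-|k+\theta|^2&\text{if }k\in\Gamma_E,\\
\infty&\text{if }k\in\Gamma\setminus E.
\end{cases}
\]
By \eqref{wbound} and the decay of $U_k$, we have $(Uw^j)_k\rightharpoonup(Uw)_k$. The operators in \eqref{weq} converge in norm to compact operators, which are zero for $k\notin E$. Therefore $w^j_k\to w_k$ strongly. We obtain $\|w_0\|=1$, $w_k=0$ for $k\notin E$, and
\begin{equation}\label{limit}
w_k=-r(\mu_k)g_k\quad(k\in\Gamma_E),\qquad g=(V_E-W)w.
\end{equation}
Since $h\geq0$, we have $\|r(\mu_k)\|\lesssim\la k\ra^{-2}$. Each use of \eqref{limit} thus improves the bound $\|w_k\|\lesssim\la k\ra^d$ by two powers of $\la k\ra$. In particular $w\in L^2(B\times\T^d)$.

\smallskip
\noindent\emph{Step 3. The limit does not radiate.}
Since $V_E-W$ is real,
\[
0=-\im\la w,g\ra=\sum_{k\in\Gamma_E}\im\la r(\mu_k)g_k,g_k\ra.
\]
All the terms are nonnegative, so they all vanish. If $\im\lambda>0$, they equal $\im\lambda\,\|(h-\mu_k)^{-1}g_k\|^2$, which contradicts $w_0\neq0$. Hence $\lambda$ is real.

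Set $u_k=-(h-\mu_k-i0)^{-1}g_k$. Then $u=w$ on $B\times\T^d$, and $(H_{E,\theta}-\lambda)u=0$. If $\mu_k>0$, Green's formula gives
\[
\im\int_{\partial B}\overline{u_k}\,\partial_ru_k=\im\la r(\mu_k)g_k,g_k\ra=0.
\]
By Rellich's lemma, an outgoing solution of the Helmholtz equation outside $B$ with zero flux vanishes there. Together with Lemma \ref{L:h}, this shows that $u$ is a non-radiating state, contrary to Assumption \ref{As:S}. This proves \eqref{res}.\qed

\subsection{Quasimodes and the converse statement}
Every reduced operator does arise as a limit of $H$.

\begin{lemma}\label{L:quasi}
Let $\theta\in\Theta_E$, $\lambda\in\R$ and $w\in H^2(M)\cap L^2_E$. There are $\xi_j\in\Gamma$, $\lambda_j\in\R$ and $v_j\in H^2(M)$ such that, in $L^2(M)$,
\[
e^{-i\xi_j\cdot y}v_j\to w,\qquad e^{-i\xi_j\cdot y}(H-\lambda_j)v_j\to(H_{E,\theta}-\lambda)w.
\]
\end{lemma}

\begin{proof}
We first find $\xi_j\in\Gamma$ such that
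\begin{equation}\label{xi}
P_E\xi_j\to\theta,\qquad|\xi_j\cdot k|\to\infty\quad\text{for all }k\in\Gamma\setminus E.
\end{equation}
The closure of the image of $E^\perp$ in $\R^d/\Gamma$ is a compact group, which contains $\theta$. Hence there is $L_j\geq1$ such that the ball of $E^\perp$ with center $0$ and radius $L_j$ is $1/j$-dense in this group. Choose $\omega\in E^\perp$ with $\omega\cdot k\neq0$ for all $k\in\Gamma\setminus E$. There are $\eta_j\in E^\perp$ and $\xi_j\in\Gamma$ with
\[
|\eta_j|\leq L_j,\qquad|\theta+jL_j\omega+\eta_j-\xi_j|\leq1/j.
\]
These $\xi_j$ satisfy \eqref{xi}.

Let $\lambda_j=\lambda+|\xi_j|^2-|\theta|^2$, so that
\[
e^{-i\xi_j\cdot y}(H-\lambda_j)e^{i\xi_j\cdot y}=-\Delta+2\xi_j\cdot D_y+|\theta|^2-\lambda+V.
\]
By density and a diagonal argument, we may assume that $w$ has finitely many modes, all in $C_0^\infty(\R^n)$. The function $g=(V-V_E)w$ has no mode in $E$. Let $g^N$ be the sum of its modes with $|k|\leq N$, and
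\[
v_j=e^{i\xi_j\cdot y}\Big(w-\sum_{k\in\Gamma\setminus E,\ |k|\leq N}\frac{g_k(x)e^{ik\cdot y}}{2\,\xi_j\cdot k}\Big).
\]
By \eqref{xi}, the two sequences of the statement converge to $w$ and to $(H_{E,\theta}-\lambda)w+g-g^N$. It remains to let $N$ tend to infinity slowly with $j$.
\end{proof}

\begin{proof}[Proof of the converse part of Theorem \ref{T:L2}]
For $v\in H^2(M)$ and $\lambda\in\R$,
\[
v=e^{-it(H-\lambda)}v+i\int_0^te^{-is(H-\lambda)}(H-\lambda)v\,ds.
\]
Multiply by $\chi$, average over $t\in[0,T]$ and use \eqref{decay}. This gives $\|\chi v\|\lesssim T^{-1/2}\|v\|+T^{1/2}\|(H-\lambda)v\|$. We optimize in $T$ and apply Lemma \ref{L:quasi} to get
\begin{equation}\label{hautus}
\|\chi w\|^2\lesssim\|w\|\,\|(H_{E,\theta}-\lambda)w\|,\qquad w\in H^2(M)\cap L^2_E.
\end{equation}
Suppose that $u$ is a non-radiating state. Fix $\phi\in C_0^\infty(\R^n)$ equal to $1$ near $0$. Let $w$ be obtained from $u$ by multiplying the modes with $\mu_k=0$ by $\phi(x/\rho)$. Since $n\neq2$, Definition \ref{D:state} and \eqref{grad} give, as $\rho\to\infty$,
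\[
\|w\|=O(\rho^{1/2}),\qquad\|(H_{E,\theta}-\lambda)w\|=O(\rho^{-3/2}).
\]
By \eqref{hautus}, $\chi u=0$ for every $\chi$, a contradiction.
\end{proof}

\section{Smoothing and Strichartz estimates}\label{S:disp}

In this section we use only Assumption \ref{As:V} and \eqref{res}. Let $\HH^{s,\sigma}$ be the space with norm $\|(1-\Delta)^{s/2}\la D_x\ra^\sigma f\|_{L^2(M)}$.

\subsection{The smoothing effect}
The case $s=0$ of the next lemma is \eqref{smooth}. It completes the proof of Theorem \ref{T:L2}.

\begin{lemma}\label{L:smooth}
For $s\geq0$ and $\chi\in C_0^\infty(\R^n)$, we have
\[
\|\chi e^{-itH}f\|_{L^2(\R;\HH^{s,1/2})}\lesssim\|f\|_{H^s}.
\]
\end{lemma}

\begin{proof}
By \eqref{rdecay} and an integration by parts, $\chi(h-z)^{-1}\chi$ is bounded from $L^2$ to $H^1$, uniformly in $z$. By duality and interpolation, it is uniformly bounded from $H^{-1/2}$ to $H^{1/2}$. Let $R_1=(h-\Delta_y-z)^{-1}$ and $R=(H-z)^{-1}$. Summing over the modes, we see that $\chi R_1\chi$ is uniformly bounded from $\HH^{0,-1/2}$ to $\HH^{0,1/2}$. So is $\chi R\chi$, by \eqref{res} and the identity
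\[
R=R_1-R_1UR_1+R_1URUR_1.
\]
Kato's theorem \cite{Ka} states that a uniform bound on $A(H-z)^{-1}A^*$ implies $\|Ae^{-itH}f\|_{L^2_tL^2}\lesssim\|f\|_{L^2}$. With $A=\la D_x\ra^{1/2}\chi$, this gives the case $s=0$.

Next let $u=e^{-itH}f$, and let $\tilde\chi\in C_0^\infty(\R^n)$ equal $1$ near the support of $\chi$. Using twice the identity $-\Delta(\chi u)=\chi Hu-\chi Vu-[\Delta,\chi]u$, with nested cutoffs, we obtain
\[
\|\chi u\|_{\HH^{s+2,1/2}}\lesssim\|\tilde\chi Hu\|_{\HH^{s,1/2}}+\|\tilde\chi u\|_{\HH^{s,1/2}}.
\]
Since $Hu=e^{-itH}Hf$, the lemma follows for even integers $s$ by induction, and for all $s\geq0$ by interpolation.
\end{proof}

We also need the dual estimate for the free flow.

\begin{lemma}\label{L:dual}
Let $s\geq0$, and let $G(t,x,y)$ vanish for $x$ outside a fixed ball. If $n=1$, assume that $G$ is odd in $x$. Then
\[
\Big\|\int_\R e^{-it\Delta}G(t)\,dt\Big\|_{H^s}\lesssim\|G\|_{L^2(\R;\HH^{s,-1/2})}.
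\]
\end{lemma}

\begin{proof}
The operator $1-\Delta$ preserves supports and parity, so by interpolation we may take $s=0$. By duality and Fourier expansion in $y$, we must prove
\[
\|\la D_x\ra^{1/2}\chi e^{it\Delta_x}\varphi\|_{L^2(\R\times\R^n)}\lesssim\|\varphi\|_{L^2(\R^n)},
\]
with $\varphi$ odd if $n=1$. For frequencies $|\xi|\geq1$, this is the classical local smoothing estimate \cite{CS}. For $|\xi|\leq1$, we use polar coordinates and Plancherel's theorem in $t$:
\[
\int_\R|e^{it\Delta_x}\varphi(x)|^2dt=c_n\int_0^1\rho^{2n-3}\Big|\int_{\mathbb S^{n-1}}e^{i\rho x\cdot\omega}\hat\varphi(\rho\omega)\,d\omega\Big|^2d\rho.
\]
If $n\geq2$, then $\rho^{2n-3}\leq\rho^{n-1}$, and the right-hand side is $O(\|\varphi\|^2)$. If $n=1$ and $\varphi$ is odd, the squared inner integral gains a factor $\rho^2x^2$, and the same bound holds locally in $x$. A derivative in $x$ gains a factor $\rho^2$ in all cases.
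\end{proof}

\subsection{Proof of Theorem \ref{T:St}}
Let $u=e^{-itH}f$. The case $p=\infty$ is the conservation of the $L^2$ norm.

\smallskip
\noindent\emph{Step 1. The case $2<p<\infty$.}
Write the estimate to be proved as $\|u\|_Y\lesssim\|f\|_{H^s}$, with $s=0$ for \eqref{St1}. Theorem \ref{T:free}, Lemma \ref{L:dual} and Lemma \ref{L:CK} show that a solution of $(i\partial_t+\Delta)v=G$, with $G$ as in Lemma \ref{L:dual}, satisfies
\begin{equation}\label{mixed}
\|v\|_Y\lesssim\|v(0)\|_{H^s}+\|G\|_{L^2(\R;\HH^{s,-1/2})}.
\end{equation}
If $n\geq2$, we take $v=u$, $G=Vu$, and conclude by Lemma \ref{L:smooth}.

If $n=1$, let $\phi\in C^\infty(\R)$ equal $0$ for $x\leq-1$ and $1$ for $x\geq1$. Then
\[
(i\partial_t+\Delta)(\phi u)=\phi Vu+2\phi'\partial_xu+\phi''u.
\]
The right-hand side has compact support in $x$. By Lemma \ref{L:smooth}, its norm in $L^2(\R;\HH^{s,-1/2})$ is $O(\|f\|_{H^s})$. After a translation, \eqref{mixed} applies to $(\phi u)(t,x,y)-(\phi u)(t,-4-x,y)$. The two terms have disjoint supports, so this bounds $\|\phi u\|_Y$. The function $(1-\phi)u$ is treated in the same way.

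\smallskip
\noindent\emph{Step 2. The endpoint.}
Let $p=2$, so that $n\geq3$ and $q=\frac{2n}{n-2}$. By the retarded endpoint estimate of \cite{KT}, applied to each mode, and Minkowski's inequality,
\[
\|u\|_{L^2_tL^q_xL^2_y}\lesssim\|f\|_{L^2}+\|Vu\|_{L^2_tL^{q'}_xL^2_y}.
\]
The last term is $O(\|f\|_{L^2})$ by H\"older's inequality and Lemma \ref{L:smooth}.\qed

\section{Nonnegative potentials}\label{S:pos}

In this section $V\in C_0^\infty(M)$, $V\geq0$ and $V\not\equiv0$. Each average $V_E$ has the same properties. We denote by $H_{E,\theta}(\gamma)$ the reduced operators of $\gamma V$.

\subsection{A single reduced operator}
The following result holds on any flat torus.

\begin{proposition}\label{P:count}
Fix $E$ and $\theta$. The set of $\gamma>0$ such that $H_{E,\theta}(\gamma)$ has a non-radiating state is countable.
\end{proposition}

\begin{proof}
\emph{Step 1. A fixed energy.}
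We first check that $V_Eu\neq0$ for every non-radiating state $u$. Otherwise each $u_k$ solves a free equation on $\R^n$. Then $u_k=0$, unless $\mu_k=0$ and $n\leq2$, in which case $u_k$ is constant. So $u$ is a trigonometric polynomial in $y$ that vanishes on the open set $\{V_E>0\}$, and $u=0$.

Let $u,u'$ be non-radiating states with the same energy $\lambda$, for two couplings $\gamma\neq\gamma'$. Green's formula, applied to each mode, gives $(\gamma-\gamma')\int_MV_Eu\overline{u'}=0$. The nonzero vectors $V_E^{1/2}u$ and $V_E^{1/2}u'$ are therefore orthogonal. Since $L^2(M)$ is separable, a given energy occurs for only countably many $\gamma$. This disposes of the thresholds $\lambda=|k+\theta|^2$, $k\in\Gamma_E$.

\smallskip
\noindent\emph{Step 2. Confinement of the propagating modes.}
If $\lambda$ is not a threshold, let
\[
J=\{k\in\Gamma_E:|k+\theta|^2<\lambda\},\qquad\tau=\inf_{k\in\Gamma_E\setminus J}|k+\theta|^2\in(\lambda,\infty].
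\]
There are countably many finite sets $J$, so we may fix $J$. Let $\mathcal K$ be the space of the $u\in L^2_E$ such that $u_k=0$ outside $B$ for all $k\in J$. It is invariant under multiplication by $V_E$.

Let $A_0$ be the self-adjoint operator on $\mathcal K$ that acts on $u_k$ as $-\Delta_x+|k+\theta|^2$: on $B$ with Dirichlet conditions if $k\in J$, and on $\R^n$ otherwise. Set $A(\gamma)=A_0+\gamma V_E$. The operator $1_B(A_0+1)^{-1}$ is a direct sum of compact operators whose norms tend to zero. Hence $V_E$ is $A_0$-compact, and the spectrum of $A(\gamma)$ below $\tau$ is discrete. The map
\[
\mathcal Nu=(\partial_ru_k|_{\partial B})_{k\in J}
\]
is bounded from the domain of $A_0$ to $L^2(\partial B)^J$. A non-radiating state associated with $J$ is an eigenvector of $A(\gamma)$, with eigenvalue less than $\tau$, such that $\mathcal Nu=0$.

\smallskip
\noindent\emph{Step 3. Continuation to zero coupling.}
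By analytic perturbation theory \cite[Chapter VII, \S3]{KaB}, the discrete eigenvalues of $A(\gamma)$ lie locally on real-analytic branches $\lambda(\gamma)$. Each branch carries an analytic orthonormal family of eigenvectors $\varphi_1(\gamma),\dots,\varphi_m(\gamma)$, which spans the eigenspace unless another branch passes through the same point. Moreover
\[
\lambda'(\gamma)=\la V_E\varphi_1,\varphi_1\ra\geq0.
\]
If $\lambda(\gamma_0)<\tau$, the branch therefore stays in $[0,\lambda(\gamma_0)]$ as $\gamma$ decreases towards $0$. Its limit at a left endpoint is again a discrete eigenvalue, and the local theory extends it further. So every branch below $\tau$ continues to $\gamma=0$. In particular there are countably many branches, and distinct branches meet for only countably many $\gamma$.

On a given branch, consider the real-analytic function
\[
D(\gamma)=\det\big(\la\mathcal N\varphi_i(\gamma),\mathcal N\varphi_l(\gamma)\ra\big)_{1\leq i,l\leq m}.
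\]
An eigenvector of $A_0$ with eigenvalue less than $\tau$ has no mode outside $J$. Its nonzero modes are Dirichlet eigenfunctions of $B$, whose normal derivatives do not vanish identically. Thus $D(0)\neq0$, and $D$ has countably many zeros. Away from these zeros and from the crossings, $\mathcal N$ is injective on the eigenspace. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Since $\T^d$ is rational, $c\,P_E\xi\cdot k=c\,\xi\cdot k$ is an integer for all $\xi\in\Gamma$ and $k\in\Gamma_E$. Hence $P_E\Gamma$ is contained in a lattice of $E$, and $\Theta_E=P_E\Gamma$. There are thus countably many pairs $(E,\theta)$. By Proposition \ref{P:count}, $\gamma V$ satisfies Assumption \ref{As:S} for all but countably many $\gamma>0$.

Let $\mathcal E$ be the set of $\gamma>0$ for which \eqref{res} fails for some $\chi$. By Theorem \ref{T:L2}, it is countable. Let $R_\gamma=(-\Delta+\gamma V-z)^{-1}$. For $\chi$ equal to $1$ on $B$, we have
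\[
\chi R_{\gamma'}\chi=\big(1+(\gamma'-\gamma)\chi R_\gamma\chi V\big)^{-1}\chi R_\gamma\chi .
\]
If $\gamma\notin\mathcal E$, this gives a uniform bound on $1_BR_{\gamma'}1_B$ for $\gamma'$ close to $\gamma$. The bound for every cutoff follows from
\[
R_{\gamma'}=R_\gamma-(\gamma'-\gamma)R_\gamma VR_\gamma+(\gamma'-\gamma)^2R_\gamma VR_{\gamma'}VR_\gamma.
\]
Hence $\mathcal E$ is closed. Section \ref{S:disp} gives the other estimates for $\gamma\notin\mathcal E$.\qed

\section{Exceptional couplings}\label{S:ex}

We prove Theorem \ref{T:ex}. We start from a model with one propagating and one evanescent mode, in which the radiated amplitude is a real number that changes sign with a parameter. We then realize this model on a torus.

\subsection{A model with two modes}
Let
\[
r_1=\tfrac{17\pi}6,\qquad r_2=\tfrac{9\pi}2,\qquad L=r_2+1.
\]
Since $r_1<r_2<2r_1$, the function $F(\kappa)=\sinh\kappa r_2-2\sinh\kappa r_1$ is negative for small $\kappa>0$ and positive for large $\kappa$. Fix $1<a_1<a_2$ such that $F(\sqrt{a_1-1})<0<F(\sqrt{a_2-1})$.

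The operators below act on real vector-valued functions $\psi=(\psi_0,\psi_1,\dots)$ of $r>0$. The component $\psi_0$ lives on $(0,L)$, the others live on $(0,\infty)$, and all satisfy Dirichlet conditions. Consider a family $(\mathcal A_a)_{a_1\leq a\leq a_2}$ of such operators, nonnegative, self-adjoint and norm-resolvent continuous. We say that it \emph{changes sign} if it has a simple isolated eigenvalue $\nu(a)\in(0,4)$ with a unit eigenvector $\psi^a$, both continuous in $a$, such that
\[
\ell(a)=\int_{L-1/2}^L\psi^a_0(r)\,dr\quad\text{satisfies}\quad\ell(a_1)\ell(a_2)<0.
\]
This property persists under continuous perturbations of $(\mathcal A_a+1)^{-1}$ that are small in norm, uniformly in $a$.

\begin{lemma}\label{L:model}
There are $\beta\in(0,1)$ and a nonnegative $b\in C_0^\infty((0,L-\frac12))$ such that the family
\[
-\partial_r^2+\begin{pmatrix}0&0\\0&a\end{pmatrix}+b(r)\begin{pmatrix}1&\beta\\\beta&\beta^2\end{pmatrix}
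\]
changes sign.
\end{lemma}

\begin{proof}
First take $b=c_1\delta_{r_1}+c_2\delta_{r_2}$, with $c_1=4/\sqrt3$ and $c_2\in(0,\infty]$. The value $c_2=\infty$ stands for the constraint
\begin{equation}\label{constr}
\psi_0(r_2)+\beta\psi_1(r_2)=0.
\end{equation}
Let $G$ be the resolvent at $-1$ for $b=0$, and let $S\psi=(\psi_0(r_j)+\beta\psi_1(r_j))_{j=1,2}$. The resolvent at $-1$ of our operator is
\[
G-GS^*\big(\operatorname{diag}(1/c_1,1/c_2)+SGS^*\big)^{-1}SG.
\]
The matrix $SGS^*$ is positive definite, so this resolvent is norm-continuous in $(a,\beta,1/c_2)$, including at $1/c_2=0$. An eigenvector with eigenvalue $\nu$ satisfies, for some real numbers $m_1,m_2$,
\[
-\psi_0''-\nu\psi_0=m_1\delta_{r_1}+m_2\delta_{r_2},\qquad-\psi_1''+(a-\nu)\psi_1=\beta(m_1\delta_{r_1}+m_2\delta_{r_2}).
\]
If $\nu<a$ and $\kappa=\sqrt{a-\nu}$, the second equation gives
\begin{equation}\label{psi1}
\psi_1(r_2)=\beta\kappa^{-1}e^{-\kappa r_2}(m_1\sinh\kappa r_1+m_2\sinh\kappa r_2).
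\end{equation}

Let $c_2=\infty$ and $\beta=0$. Then $\nu=1$ is a simple isolated eigenvalue for every $a$. Up to normalization, its eigenvector is given by $\psi_1=0$ and
\[
\psi_0=\sqrt3\sin r\ \text{ on }(0,r_1),\qquad\psi_0=-\cos r\ \text{ on }(r_1,r_2),\qquad\psi_0=0\ \text{ on }(r_2,L).
\]
For this vector, $(m_1,m_2)=(-2,1)$.

Now fix a small $\beta>0$. By continuity, \eqref{psi1} and the choice of $a_1,a_2$, the number $\psi_1(r_2)$ has opposite signs for $a=a_1$ and $a=a_2$. By \eqref{constr}, so does $\psi_0(r_2)$. On $(r_2,L)$, the function $\psi_0$ is a multiple of $\sin(\sqrt\nu(L-r))$, which is positive. The family therefore changes sign.

It still does for large finite $c_2$. Finally, we replace the Dirac masses by smooth approximations. The quadratic forms converge uniformly on the unit ball of $H^1$, so the resolvents converge in norm.
\end{proof}

\subsection{Proof of Theorem \ref{T:ex}}
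\emph{Step 1. Two modes on the standard torus.}
Let
\[
\Lambda=\{(4j,8l):j,l\in\Z,\ j+l\text{ even}\},\qquad\theta_\sigma=(0,\sigma-5),\quad0<\sigma\leq1.
\]
For $k\in\Lambda$, the number $\tau_k=|k+\theta_\sigma|^2-|\theta_\sigma|^2$ equals $0$ if $k=0$ and $16\sigma$ if $k=(\pm4,8)$. It is at least $64$ otherwise.

Let $\mathfrak h$ be the real Hilbert space of the functions on $\R^2/2\pi\Z^2$ that are even in $y_1$ and have real Fourier coefficients supported in $\Lambda$. The two lowest modes of $\mathfrak h$ are
\[
e_0=1,\qquad e_1=\sqrt2\cos(4y_1)e^{8iy_2}.
\]
Let $\mathcal G$ be the finite group generated by the reflections in $y_1$ and in $y_2$ and by the translations that fix all the characters of $\Lambda$. A real $\mathcal G$-invariant function $w(y)$ acts on $\mathfrak h$ by multiplication, with
\begin{gather*}
\la we_0,e_0\ra=\int w,\qquad\la we_1,e_1\ra=\int2w\cos^2(4y_1),\\
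\la we_1,e_0\ra=\int\sqrt2\,w\cos(4y_1)\cos(8y_2).
\end{gather*}
Take for $w\geq0$ the $\mathcal G$-average of a smooth approximate identity at a point $(y_1,0)$ such that $\sqrt2\cos4y_1=\beta$. These matrix elements are then arbitrarily close to those of Lemma \ref{L:model}. We fix $w$ so that the corresponding two-mode family changes sign.

For $\eps,\gamma>0$, put $\sigma=\eps a/16$, and consider on $\mathfrak h$-valued functions the operator
\[
\mathcal A_{a,\eps,\gamma}=-\partial_r^2+\eps^{-1}\big(|D_y+\theta_\sigma|^2-|\theta_\sigma|^2\big)+\gamma\,b(r)w(y),
\]
with the component along $e_0$ confined to $(0,L)$. The second term equals $0$ on $e_0$ and $a$ on $e_1$, and is at least $64/\eps$ on their orthogonal complement. The third term is bounded. By the Schur complement formula, as $(\eps,\gamma)\to(0,1)$ the resolvent at $-1$ converges in norm, uniformly in $a$, to that of the two-mode family extended by zero.

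Suppose that $\ell(a)=0$ for the resulting eigenvector $\psi$ of $\mathcal A_{a,\eps,\gamma}$. On $(L-\frac12,L)$, the component $\psi_0$ is a multiple of $\sin(\sqrt\nu(L-r))$, so it vanishes there. Extended by zero, $\psi$ solves the same equation on the whole half-line. Set
\[
u=\operatorname{sgn}(x)\,\psi(\sqrt\eps|x|,y)\quad(n=1),\qquad u=|x|^{-1}\psi(\sqrt\eps|x|,y)\quad(n=3).
\]
This is a nonzero $L^2$ solution of
\begin{equation}\label{bic}
\big(-\Delta_x+|D_y+\theta_\sigma|^2+\gamma V^\eps\big)u=(|\theta_\sigma|^2+\eps\nu)u,\qquad V^\eps=\eps\,b(\sqrt\eps|x|)\,w(y).
\end{equation}

\smallskip
\noindent\emph{Step 2. An eigenvalue on the standard torus.}
For a large integer $N$, the family $a\mapsto\mathcal A_{a,16/(Na),1}$ changes sign. By the intermediate value theorem, \eqref{bic} has a solution with $\gamma=1$, $\sigma=1/N$ and some $\eps$. Since $N\theta_\sigma\in\Z^2$, the function $e^{iN\theta_\sigma\cdot y}u(Nx,Ny)$ is an eigenfunction on $M$ for the potential $N^2V^\eps(Nx,Ny)$. This proves the first assertion.

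\smallskip
\noindent\emph{Step 3. An interval of couplings.}
Fix a small $\eps$. For every $\gamma$ near $1$, the family $a\mapsto\mathcal A_{a,\eps,\gamma}$ changes sign, so \eqref{bic} has a solution for some $\sigma=\sigma(\gamma)$. With $\Gamma$ as in the second assertion, take
\[
V(x,y)=V^\eps(x,y_1,\alpha_1y_2+\alpha_2y_3),
\]
and let $E$ be the span of $(1,0,0)$ and $(0,\alpha_1,\alpha_2)$. In this orthonormal basis, $\Gamma_E=\Z^2$ and $P_E\Gamma=\Z\times(\alpha_1^2\Z+\alpha_2^2\Z)$. Thus $\Theta_E=\Z\times\R$ contains every $\theta_\sigma$. Since $V_E=V$, the function $u$ is an eigenfunction of a reduced operator of $H=-\Delta+\gamma V$.

Choose $\chi$ with $\|\chi u\|=c>0$. Lemma \ref{L:quasi} provides a bounded sequence $v_j$ in $L^2(M)$ such that $\|\chi v_j\|\to c$ and $\|(H-\lambda_j)v_j\|\to0$. Hence $\|\chi e^{-itH}v_j\|\geq c/2$ for $|t|\leq T_j$, where $T_j\to\infty$. Since $\|\chi v\|_{L^2}\lesssim\|v\|_{L^q_xL^2_y}$, estimate \eqref{St1} fails for every $p<\infty$.\qed

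\appendix

\section{The Christ--Kiselev lemma for the norms of Theorem \ref{T:free}}

For \eqref{St1}, the following statement is the lemma of Christ and Kiselev \cite{CK}. We recall their argument to check that it also covers \eqref{St2}.

\begin{lemma}\label{L:CK}
Let $Y$ be the space on the left of \eqref{St1} or \eqref{St2}, with $2<p<\infty$. Let $X$ be a Hilbert space of distributions on $M$ such that
\[
\Big\|\int_\R e^{i(t-t')\Delta}G(t')\,dt'\Big\|_Y\lesssim\|G\|_{L^2(\R;X)}.
\]
Then the same estimate holds with $\int_0^t$ in place of $\int_\R$.
\end{lemma}

\begin{proof}
Let $\rho=\min(p,q)>2$. Functions $F_i$ with disjoint supports in time satisfy $\|\sum F_i\|_Y^\rho\leq\sum\|F_i\|_Y^\rho$.

We treat positive times; negative times are similar. Assume $\|G\|_{L^2(\R;X)}<1$, and let
\[
\Phi(t)=\int_0^t\|G\|_X^2,\qquad I_{m,i}=\Phi^{-1}\big([i2^{-m},(i+1)2^{-m})\big).
\]
The set $\{(t',t):\Phi(t')<\Phi(t)\}$ is the disjoint union of the rectangles $I_{m,2i}\times I_{m,2i+1}$, with $m\geq1$ and $0\leq i<2^{m-1}$. Also, $G=0$ almost everywhere on each level set of $\Phi$. The retarded integral therefore equals
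\[
\sum_{m\geq1}\ \sum_{0\leq i<2^{m-1}}1_{I_{m,2i+1}}(t)\int_{I_{m,2i}}e^{i(t-t')\Delta}G(t')\,dt'.
\]
The inner sum has norm $O(2^{m/\rho}2^{-m/2})$ in $Y$, and the series converges.
\end{proof}

\end{document}
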